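\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\soft}{\tilde{\mathcal{O}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hU}{\hat U}
\newcommand{\hR}{\hat R}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfe}{\mathsf{e}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title[Quasi-optimal multiplication in enveloping algebras]{Quasi-optimal multiplication in enveloping algebras and rings of differential operators}
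\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponent of multiplication in the enveloping algebra of every finite-dimensional Lie algebra of characteristic zero, and more generally of every Lie algebroid over affine space. It depends only on the number of generators, the rank of the Poisson bracket, and the exponent of matrix multiplication. We give an algorithm and a matching lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Symbolic computations with linear partial differential equations, with $D$-modules, and with representations of Lie algebras take place in rings of \emph{non-commutative polynomials}. Their basic operation is the product. Its cost is understood in the Weyl algebra $\K[x,\partial]$ and in a few close relatives. Here we determine it for a class of rings that contains all Weyl algebras and all enveloping algebras.

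Let $\K$ be an effective field of characteristic zero. We fix a $\K$-algebra $A$ generated by commuting variables $x_1,\dots,x_m$ and operators $e_1,\dots,e_s$, with relations
\begin{equation}\label{eq:rel}
[e_i,x_j]=a_{ij}(x),\qquad [e_i,e_j]=\sum_l c_{ij}^l(x)\,e_l ,
\end{equation}
where $a_{ij},c_{ij}^l\in\K[x]$. We assume that the ordered monomials $x^\alpha e^\beta$ form a basis. These are the enveloping algebras of Lie algebroids over affine space \cite{Rinehart}. For $m=0$ we get the algebras $U(\fg)$, with $\fg$ any Lie algebra of dimension $s$. Other examples are rings of partial differential operators, rings of recurrence operators (the shifts being the $x_j$), and the smash products of $\K[x]$ with a Lie algebra of polynomial vector fields.

Write $A_{d,r}$ for the span of the monomials with $|\alpha|\leqslant d$ and $|\beta|\leqslant r$. An element of $A_{d,r}$ has $\Theta(d^mr^s)$ coefficients. We ask how many operations in $\K$ are needed to multiply two such elements.

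Let $\omega_0$ be the exponent of matrix multiplication, and fix any $\omega>\omega_0$. It is now known that $\omega_0\leqslant 9/4$ \cite{OpenAI,ABZ}. For $\K[x,\partial]$, van der Hoeven \cite{vdH} reached the cost $\bigO(r^\omega)$ when $d=r$, and Bostan, Chyzak and Le Roux \cite{BCL} showed that this problem is equivalent to matrix multiplication. Benoit, Bostan and van der Hoeven \cite{BBH} then obtained $\soft(d\,r^{\omega-1})$ for $d\geqslant r$, where $\soft$ hides logarithmic factors. Analogous bounds hold for skew polynomials over finite fields \cite{CL,CY,YCQ}. All these rings act faithfully on an obvious space, and their elements are easily converted to matrices.

For a general $A$, the methods in use apply the relations \eqref{eq:rel} to each pair of monomials, helped by tables and closed formulas \cite{KLM}. Their cost is at least quadratic in the size of the input. We know of no earlier subquadratic bound for general Lie algebras.

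The answer involves a single invariant of $A$. Let $\xi_1,\dots,\xi_s$ be indeterminates, and let $2\kappa$ be the rank over $\K(x,\xi)$ of the skew-symmetric \emph{Poisson matrix}
\[
P(x,\xi)=\begin{pmatrix}0&-(a_{ij})^{T}\\ (a_{ij})&\bigl(\sum_l c^l_{ij}\xi_l\bigr)\end{pmatrix}.
\]

\begin{thm}\label{th:main}
Let $A$ be as above, and let $d\geqslant r\geqslant1$.
\begin{enumerate}
\item Two elements of $A_{d,r}$ can be multiplied using
\[ \soft\bigl(d^m\,r^{\,s+(\omega-2)\kappa}\bigr) \]
operations in $\K$.
\item Every straight-line program for this product uses at least
\[ c\;d^m\,r^{\,s+(\omega_0-2)\kappa} \]
multiplications and divisions, where $c>0$ depends only on $A$.
\end{enumerate}
\end{thm}

The algorithm is deterministic, and its cost includes all precomputations that depend on $d$ and $r$. The hidden constants depend on $A$ and $\omega$. Part~(1) remains true if polynomials $c^0_{ij}(x)$ are added to the last relations of \eqref{eq:rel} and to the corresponding entries of $P$.

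For $A=U(\fg)$ we have $2\kappa=\dim\fg-\ind\fg$, where $\ind\fg$ is the index of $\fg$. So the exponent of multiplication in $U(\fg)$ is exactly
\[
\ind\fg+\omega_0\,\frac{\dim\fg-\ind\fg}{2}.
\]
It equals $1+\omega_0$ for $\mathfrak{sl}_2$, and $p+\omega_0\binom p2$ for $\mathfrak{gl}_p$. For every $\fg$, two elements with $D$ coefficients each can thus be multiplied in $D^{9/8+o(1)}$ operations. This may be compared with Umans's bound $|G|^{\omega_0/2+o(1)}$ for the algebras of finite groups \cite{Umans}. The case $m=s=\kappa=1$ contains the bound of \cite{BBH} for $d\geqslant r$.

\medskip\noindent{\bf Main ideas.}
One would like to write $A$ as a tensor product of $\kappa$ Weyl algebras and a commutative ring. This is impossible in general, even after passing to skew fields of fractions \cite{AOV,Premet}. We work instead with Taylor expansions at a generic point, and split off one Weyl algebra at a time. The order of the reductions is classical in Lie theory: we use the splitting theorem for Lie algebroids \cite{Fernandes} and the induction on abelian and Heisenberg ideals of \cite{Dixmier,Sadetov}. The issue is to carry out each of them fast.

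Two observations make this possible. First, any change of Poincar\'e--Birkhoff--Witt basis is the transpose of a composition of commutative power series. By the algorithm of Kinoshita and Li \cite{KL}, it takes quasi-linear time. Second, the induction stops at semisimple Lie algebras, and for these the evaluation on Verma modules is itself one product in the enveloping algebra of a \emph{solvable} Lie algebra. So is the interpolation. This step uses the inverse Shapovalov form, as in \cite{AL}, and is similar in spirit to the double subgroup reduction of Hsu and Umans \cite{HU}.

For the lower bound we contract $A$ to a Heisenberg algebra. We then apply Sch\"onhage's asymptotic sum inequality, as Chen and Ye \cite{CY} do for skew polynomials.

\section{Preliminaries}

All fields have characteristic zero. Algebras and numbers of variables are fixed, and $N$ is a size parameter. Since $\omega>\omega_0$, there is a recursive bilinear algorithm with rational coefficients that multiplies $N\times N$ matrices in time $\bigO(N^\omega)$. Rational matrices can be inverted within the same bound \cite[Chapters~15--16]{BCS}.

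Our intermediate algorithms run over auxiliary fields $\Omega$. They use finitely many constants of $\Omega$, independent of $N$, and field operations on rational numbers. Apart from this, they use only ring operations. Such an algorithm can be run in any commutative $\Q$-algebra, after applying a ring homomorphism to its constants. Whenever we invert a power series, its constant term is independent of $N$, and we count the inverse of that term among the constants.

We use four known results.
\begin{enumerate}
\item[(F1)] Products and inverses of truncated power series, Taylor shifts, and expansions of a fixed algebraic function take quasi-linear time \cite{GG}. So do evaluation and Hermite interpolation on a rational grid, by applying \cite{Chin} to one variable at a time.
\item[(F2)] If $B$ is a commutative ring and $f,g\in B[z]$ have degree less than $N$, then $f(g)\bmod z^N$ can be computed with $\soft(N)$ ring operations in $B$ \cite{KL}.
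\item[(F3)] The transpose of a linear map costs no more than the map itself, up to a constant factor and the sizes of input and output \cite[Chapters~7 and~13]{BCS}.
\item[(F4)] Elements of the Weyl algebra $W=\Q[y,\partial]$ of degree and order at most $N$ can be multiplied in time $\soft(N^\omega)$ by a bilinear algorithm with rational coefficients \cite{vdH,BCL}.
\end{enumerate}

\subsection{Operator algebras}
The induction needs a larger class of algebras. Let $k$ be a field and $R$ a commutative $k$-algebra. An \emph{operator algebra} over $R$ is a $k$-algebra $U\supseteq R$ with elements $e_1,\dots,e_s$ such that the monomials $e^\beta=e_1^{\beta_1}\cdots e_s^{\beta_s}$ form a basis of $U$ as a left $R$-module, and
\[
[e_i,R]\subseteq R,\qquad [e_i,e_j]\in U_1:=R+Re_1+\dots+Re_s .
\]
Let $U_N$ be the set of elements of order at most $N$. The associated graded ring is a polynomial ring over $R$. Hence the $e_i$ may be replaced by any $e'_1,\dots,e'_s$ that form, together with $1$, a basis of $U_1$. We call such a family a \emph{system of generators}.

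Each $\ad f$ with $f\in R$ is locally nilpotent. So if $R$ is a domain, its nonzero elements form an Ore set, and the localization of $U$ is an operator algebra over the fraction field of $R$.

Suppose now that $R=F$ is a finitely generated field extension of $k$, with transcendence basis $x_1,\dots,x_m$. Identify $U_1$ with the polynomials of degree at most one in $F[\xi_1,\dots,\xi_s]$. The commutator on $U_1$ extends uniquely to a $k$-linear biderivation of $F(\xi)$. Its matrix in a transcendence basis of $F(\xi)$ has a rank $2\kappa(U)$ that does not depend on the basis. We put
\[
\gamma(U)=m+s+(\omega-2)\,\kappa(U).
\]
For $U=\K(x)\otimes_{\K[x]}A$, the number $\kappa(U)$ is the $\kappa$ of Theorem~\ref{th:main}.

\subsection{Products at a generic point}
Let $\Omega$ be a finitely generated extension of $F$, to be enlarged whenever convenient. Write $\bar f$ for $f\in F$ regarded as a constant in $\Omega$. Let $\hR=\Omega[[t_1,\dots,t_m]]$, with maximal ideal $\fm$, and consider the Taylor homomorphism
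\[
\tau\colon F\to\hR,\qquad f\mapsto\sum_\alpha \overline{\partial_x^\alpha f}\;\frac{t^\alpha}{\alpha!}.
\]
Then $\hU=\hR\otimes_FU$ is an operator algebra over $\hR$, with ground field $\Omega$. It is a completion of $\Omega\otimes_kU$. Its relations are obtained by applying $\tau$ to those of $U$, so that $[e_i,t_j]=\tau([e_i,x_j])$.

A \emph{product of size $N$} takes as input $u,v\in\hU_N$, whose coefficients are polynomials of degree at most $N$ in $t$. It returns $uv$ modulo $\fm^{N+1}\hU$. By Leibniz's rule,
\begin{equation}\label{eq:precision}
\hU_N\cdot\fm^{2N+1}\hU\subseteq\fm^{N+1}\hU .
\end{equation}
Hence a product of size $2N$ gives $uv$ modulo $\fm^{N+1}\hU$ for arbitrary $u,v\in\hU_N$. Say that $U$ is \emph{fast} if, for a suitable $\Omega$, products of size $N$ cost $\soft(N^{\gamma(U)})$. Most of the paper proves the following.

\begin{thm}\label{th:local}
Every operator algebra over a finitely generated field extension $F$ of $k$ is fast.
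\end{thm}

Weyl factors are handled once and for all.

\begin{lem}\label{lem:weyl}
Suppose that products of size $N$ in $\hU'$ cost $\soft(N^\gamma)$, and that their inputs and outputs have $\bigO(N^\gamma)$ coefficients. Then products in $W^{\otimes j}\otimes\hU'$, with all degrees and precisions $\bigO(N)$, cost $\soft(N^{\gamma+j\omega})$.
\end{lem}

\begin{proof}
For $j=1$, run the bilinear algorithm (F4) with entries in $\hU'$. Each linear operation costs $\bigO(N^\gamma)$, and each multiplication is a product of size $\bigO(N)$ in $\hU'$. Then repeat.
\end{proof}

\section{Changes of coordinates and of generators}

\subsection{Substitutions and flows}
In the next lemma, series are given to precision $\bigO(N)$, and results are wanted modulo terms of degree greater than $N$. The constant terms of the data, and the linear part of $\varphi$, are independent of $N$.

\begin{lem}\label{lem:series}
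In $\Omega[[z_1,\dots,z_n]]$, the following take time $\soft(N^n)$.
\begin{enumerate}
\item Given a coordinate system $\varphi=(\varphi_1,\dots,\varphi_n)$ and a series $f$, compute $f(\varphi)$ and the inverse of $\varphi$.
\item Given a continuous derivation $\delta$ such that $\delta(z_1)$ is a unit, compute the coordinates $z'$ with $\delta=\partial/\partial z'_1$ and $z'\equiv z \bmod z_1$.
\item Given also a square matrix $M$ of fixed size, compute the matrix $Y$ with $\delta Y=MY$ and $Y\equiv1\bmod z_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A substitution that changes only $z_j$ is a univariate composition over the ring of truncated series in the other variables. It costs $\soft(N^n)$ by (F1) and (F2), and so does its inversion by Newton's iteration \cite{BK}.

In general, permute the $\varphi_j$ so that all leading principal minors of the Jacobian matrix at the origin are nonzero. Then each
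\[ \varphi^{(j)}=(\varphi_1,\dots,\varphi_j,z_{j+1},\dots,z_n) \]
is a coordinate system, and two consecutive systems differ in one variable. Suppose that all $z_i$ and $\varphi_i$ are expressed in $\varphi^{(j)}$. Inverting one such elementary substitution expresses them in $\varphi^{(j+1)}$. After $n$ steps we have the inverse of $\varphi$, and a factorization of $\varphi$ into elementary substitutions. The latter gives $f(\varphi)$.

(2) Assume first that $\delta=\partial_1+\sum_{j>1}a_j\partial_j$, with all $a_j$ divisible by $z_1^p$ for some $p\geqslant0$. The new coordinates $\tilde z_j=z_j-\int_0^{z_1}a_j$, for $j>1$, satisfy $\delta\tilde z_j\equiv0\bmod z_1^{2p+1}$. So $\bigO(\log N)$ rounds of (1) suffice, and each round loses at most one order of precision. In general, apply this to $\delta/\delta(z_1)$, and then put $z_1'=\int_0^{z_1}\delta(z_1)^{-1}$ in the new coordinates.

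(3) By (2) we may assume that $\delta=\partial_1$. If $M$ is divisible by $z_1^p$, the substitution $Y=(1+\int_0^{z_1}M)\tilde Y$ gives a system for $\tilde Y$ whose matrix is divisible by $z_1^{2p+1}$. Again $\bigO(\log N)$ rounds suffice.
\end{proof}

\subsection{Quasi-optimal change of basis}

\begin{thm}\label{th:basis}
Let $e'_1,\dots,e'_s$ be a second system of generators of $\hU$, given to precision $\bigO(N)$. An element of $\hU_N$, known modulo $\fm^{N+1}\hU$, can be converted between the bases $(e^\beta)$ and $(e'^\beta)$ in time $\soft(N^{m+s})$.
\end{thm}

\begin{proof}
Let $\sigma_1,\dots,\sigma_s$ be central indeterminates, and put
\[
E(\sigma)=\exp(\sigma_1e_1)\cdots\exp(\sigma_se_s)=\sum_\beta\frac{\sigma^\beta e^\beta}{\beta!}.
\]
We identify a left $\hR$-linear form $f\colon\hU\to\hR$ with its series $f(E(\sigma))\in\hR[[\sigma]]$. For $l\in\hU_1$, let $D_lf$ be the form $u\mapsto f(ul)$.

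\emph{The operators $D_l$ have order one.} We have $\partial_{\sigma_i}E=l_iE$, where
\[
l_i=\exp(\sigma_1\ad e_1)\cdots\exp(\sigma_{i-1}\ad e_{i-1})\,e_i\in\hU_1[[\sigma]].
\]
Since $l_i\equiv e_i \bmod \sigma$, the elements $1,l_1,\dots,l_s$ form a basis of $\hU_1[[\sigma]]$ over $\hR[[\sigma]]$. Write $ElE^{-1}=b+\sum_ia_il_i$. Then $El=bE+\sum_ia_i\partial_{\sigma_i}E$, so that
\[
D_l=b+\sum_i a_i\,\partial_{\sigma_i}.
\]
At $\sigma=0$, the series $b,a_1,\dots,a_s$ are the coordinates of $l$.

These series can be computed in time $\soft(N^{m+s})$. Indeed, the images of the $t_j$ and $e_j$ under $\exp(\sigma_i\ad e_i)$ are the solutions of $(\partial_{\sigma_i}-\ad e_i)v=0$ with the given values at $\sigma_i=0$. They are provided by Lemma~\ref{lem:series}(2,3). Applying $\exp(\sigma_i\ad e_i)$ to an element of $\hU_1[[\sigma]]$ then amounts to a substitution in its coefficients and a product by a matrix of fixed size.

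\emph{Straightening.} We now change the series $\Phi$ attached to $f$ in $s$ steps. Each step is a change of the coordinates $\sigma$ over $\hR$ and a multiplication by a unit, both independent of $f$. After step $j$ we want
\begin{equation}\label{eq:straight}
f(e'^\beta)=(\partial_\sigma^\beta\Phi)|_{\sigma=0}\qquad\text{whenever }\beta_{j+1}=\dots=\beta_s=0 .
\end{equation}
This holds for $j=0$. Assume it for $j-1$, and write the operators $D_l$ in the current representation. At $\sigma=0$, the vector fields of $D_{e'_1},\dots,D_{e'_{j-1}}$ are $\partial_{\sigma_1},\dots,\partial_{\sigma_{j-1}}$. The vector field of $D_{e'_j}$ is independent of them at the origin. After permuting $\sigma_j,\dots,\sigma_s$, we may therefore write $D_{e'_j}=\delta+b$, where $\delta(\sigma_j)$ is a unit.

Lemma~\ref{lem:series} provides coordinates in which $\delta=\partial_{\sigma_j}$, and a unit $Y$ with $\delta Y=-bY$. The new coordinates agree with the old ones modulo $\sigma_j$, the $t_i$ are unchanged, and $Y\equiv1\bmod\sigma_j$. We replace $\Phi$ by $\Phi/Y$, written in the new coordinates. Now $D_{e'_j}=\partial_{\sigma_j}$, and the restriction of $\Phi$ to $\sigma_j=0$ is as before. Since $f(e'^\beta e_j'^{\,p})=(D_{e'_j}^pf)(e'^\beta)$, we obtain \eqref{eq:straight} for $j$.

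After $s$ steps, $\Phi$ is the series of $f$ with respect to $e'$. So the passage from one series to the other has the form
\begin{equation}\label{eq:dual}
\Phi\mapsto g\cdot\Phi(\varphi),
\end{equation}
where $g$ is a unit and the $\varphi_i\in(\sigma)$ are coordinates over $\hR$. By Lemma~\ref{lem:series}, we can compute $g$ and $\varphi$, and apply \eqref{eq:dual} or its inverse, in time $\soft(N^{m+s})$.

\emph{Transposition.} If $u=\sum u_\beta e^\beta$ and $\Phi=\sum\Phi_\beta\sigma^\beta$, then $f(u)=\sum\beta!\,u_\beta\Phi_\beta$. Thus the two conversions are the transposes over $\hR$ of \eqref{eq:dual} and its inverse, truncated at degree $N$ in $\sigma$. Work modulo $(t_1^{N+1},\dots,t_m^{N+1})$. The coefficient of $(t_1\cdots t_m)^N$ in $f(u)$ is then a perfect pairing over $\Omega$, and the same maps are transposes for this pairing. We conclude by (F3).
\end{proof}

By Lemma~\ref{lem:series}, Theorem~\ref{th:basis} and \eqref{eq:precision}, we are free to change coordinates and generators when proving that $U$ is fast. It suffices that the new ones can be expanded to precision $\bigO(N)$ in time $\soft(N^{m+s})$.

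\section{The algorithm in the case of a Lie algebra}\label{sec:lie}

In this section $F=k$, so that there is no truncation. The space $\cL=U_1$ is a Lie algebra over $k$ containing the central line $k$, and $U$ is the quotient of $U(\cL)$ that identifies $1\in\cL$ with the unit.

\begin{lem}\label{lem:cases}
If $s>0$, at least one of the following holds.
\begin{enumerate}
\item[(a)] $\cL$ has an abelian ideal strictly containing $k$.
\item[(b)] $\cL$ has an ideal $k\oplus V$, with $V\neq0$, such that the bracket is a nondegenerate $k$-valued form on $V$.
\item[(c)] $U=U(\fg)$ for a semisimple Lie algebra $\fg$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\cL/k$ is semisimple, Levi's theorem gives (c). Otherwise $\cL/k$ has a nonzero abelian ideal. Its preimage $\mathfrak h$ satisfies $[\mathfrak h,\mathfrak h]\subseteq k$. The center of $\mathfrak h$ is an abelian ideal of $\cL$ containing $k$. If it is larger than $k$ we have (a), and if not we have (b).
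\end{proof}

\subsection{Abelian and Heisenberg ideals}

\begin{lem}\label{lem:ideals}
Assume Theorem~\ref{th:local} for all operator algebras with fewer than $s$ generators. Then $U$ is fast in cases {\rm(a)} and {\rm(b)}.
\end{lem}

\begin{proof}
(a) Choose generators such that $1,e_1,\dots,e_j$ is a basis of the ideal. Then $U$ is an operator algebra over $k[e_1,\dots,e_j]$ with $s-j$ generators. Let $U'$ be its localization over $k(e_1,\dots,e_j)$. The field $F(\xi)$ and its bracket are the same for $U$ and $U'$, so $\gamma(U')=\gamma(U)$.

The embedding $U\to\hU'$ is the Taylor shift $e_i\mapsto\bar e_i+t_i$, for $i\leqslant j$, applied to each coefficient. The product of two elements of $U_N$ has degree at most $2N$ in $t$. It is therefore recovered by one product of size $2N$ in $\hU'$ and the inverse shift.

(b) Let $\dim V=2j$. Then $V$ generates a Weyl algebra $W_j\cong k\otimes W^{\otimes j}$. The set
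\[ \mathfrak l=\{l\in\cL:[l,V]\subseteq V\} \]
is a subalgebra containing $k$, and $\cL=V\oplus\mathfrak l$ because the form on $V$ is nondegenerate. The action of $\mathfrak l$ preserves this form. The symmetrized quadratic elements of $W_j$ form a copy of $\mathfrak{sp}(V)$. Hence there is a Lie homomorphism $Q$ from $\mathfrak l$ to these elements such that $[Q(l),v]=[l,v]$ for $v\in V$.

Let $U'$ be the operator algebra generated by $\mathfrak l$. The rules
\[
v\mapsto v\otimes1,\qquad l\mapsto Q(l)\otimes1+1\otimes l
\]
respect the relations, and define a homomorphism $\iota\colon U\to W_j\otimes U'$. The commutative change of variables $l\mapsto l-Q(l)$ makes the Poisson matrix block diagonal. Thus $\kappa(U)=j+\kappa(U')$ and $\gamma(U)=j\omega+\gamma(U')$. By Lemma~\ref{lem:weyl}, it remains to show that $\iota$ is invertible, and to apply $\iota$ and $\iota^{-1}$ within the required time.

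Take as generators of $U$ a symplectic basis of $V$, followed by generators $e_1,\dots,e_{s'}$ of $U'$, where $s'=s-2j$. Put
\[
G(\sigma)=\exp(\sigma_1Q(e_1))\cdots\exp(\sigma_{s'}Q(e_{s'}))=\sum_\beta G_\beta\sigma^\beta\in W_j[[\sigma]].
\]
The degree of $G_\beta$ is at most $2|\beta|$. Since $\iota(E(\sigma))=G(\sigma)\otimes E(\sigma)$, for $w_\beta\in W_j$ we have
\[
\iota\Bigl(\sum_\beta w_\beta\frac{e^\beta}{\beta!}\Bigr)=\sum_{\beta'}\Bigl(\sum_\beta w_{\beta+\beta'}G_\beta\Bigr)\otimes\frac{e^{\beta'}}{\beta'!}.
\]
The same formula with $G^{-1}$ in place of $G$ gives the inverse. After reversing the indices, each is one product in $W_j\otimes k[\sigma]$, in degree $\bigO(N)$. It costs $\soft(N^{j\omega+s'})$ by Lemma~\ref{lem:weyl}, and $j\omega+s'\leqslant\gamma(U)$. The truncations of $G^{\pm1}$ are obtained within the same bound: when $s'>0$, the first $\bigO(N)$ powers of each $Q(e_i)$ cost $\bigO(N^{2j+1})$, and $\bigO(1)$ products remain.
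\end{proof}

\subsection{Evaluation--interpolation on Verma modules}
We turn to case (c). After a finite extension of $k$, we have a decomposition $\fg=\fn^-\oplus\ft\oplus\fn$ and a Chevalley basis. Put $\ell=\dim\ft$, $\nu=\dim\fn$ and $\fb^-=\fn^-\oplus\ft$. Since $\ind\fg=\ell$, we have $\gamma(U(\fg))=\ell+\omega\nu$.

Consider the direct sum of Lie algebras
\[
\fs=\fb^-\oplus\fn^{\mathrm{op}}.
\]
It is solvable, and $\dim\fs=\dim\fg$. A classical consequence of Kostant's cascade construction is the identity $\ind\fb^-+\ind\fn=\ell$ \cite{Joseph,Kostant,Panyushev}. Hence
\[
\gamma(U(\fs))=\gamma(U(\fg)).
\]

Let $\sff_a$ and $\sfe_b$ run over the ordered monomials in the negative and the positive root vectors. We write $\hgt a$ and $\hgt b$ for the heights of their weights, taken positive. If $h$ is the largest height of a root, the height of a monomial lies between its degree and $h$ times its degree.

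Choose a rational weight $\lambda_0$ that takes a non-integer value on every coroot. Let $\Lambda$ be the translate by $\lambda_0$ of the root lattice. For $\lambda\in\Lambda$, the Verma module $M_\lambda$, with basis $(\sff_av_\lambda)$, is simple \cite[\S7.6]{Dixmier}. Let $\varepsilon\colon M_\lambda\to k$ extract the coefficient of $v_\lambda$. The Shapovalov matrix
\[
S(\lambda)=\bigl(\varepsilon(\sfe_b\sff_av_\lambda)\bigr)_{b,a}
\]
is block diagonal, with one finite block for each weight. The blocks are invertible because $M_\lambda$ is simple. Let $J(\lambda)$ be the inverse matrix.

Consequently, each $u\in U(\fg)$ has a unique matrix $T_u(\lambda)$ such that
\[
uw=\sum_{a,b}T_u(\lambda)_{ab}\;\varepsilon(\sfe_bw)\;\sff_av_\lambda\qquad(w\in M_\lambda),
\]
and we have
\begin{equation}\label{eq:inner}
T_1(\lambda)=J(\lambda),\qquad T_{uv}(\lambda)=T_u(\lambda)\,S(\lambda)\,T_v(\lambda).
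\end{equation}

We regard a matrix function $X$ on $\Lambda$ as the formal sum $\sum X_{ab}(\lambda)\,\sff_a\otimes\sfe_b$, with terms in $U(\fn^-)\otimes U(\fn)^{\mathrm{op}}$. Define
\begin{equation}\label{eq:star}
(X*Y)(\lambda)=\sum_\mu X(\lambda-\mu)\,Y_\mu(\lambda),
\end{equation}
where $Y_\mu$ collects the terms in which $\sff_a$ has weight $-\mu$. Each entry of $X*Y$ is a finite sum, and the product is associative.

Finite sums with polynomial coefficients form a subalgebra, which is exactly $U(\fs)$. Indeed, for $\phi,\psi\in U(\ft)$ and $\sff_{a'}$ of weight $-\mu$, we have
\[ \sff_a\phi\cdot\sff_{a'}\psi=\sff_a\sff_{a'}\,\phi(\,\cdot-\mu)\,\psi . \]
We identify $u=\sum\sff_au_{ab}\sfe_b\in U(\fg)$, where $u_{ab}\in U(\ft)$, with the function $\sum u_{ab}(\lambda)\,\sff_a\otimes\sfe_b$.

\begin{lem}\label{lem:verma}
The element $J$ has an inverse $J^{*-1}$ for the product $*$, and every $u\in U(\fg)$ satisfies
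\[ T_u=u*J,\qquad u=T_u*J^{*-1}. \]
\end{lem}

\begin{proof}
All terms of $1-J$ satisfy $\hgt a=\hgt b>0$. So the geometric series for $J^{*-1}$ converges entrywise, and its terms satisfy $\hgt a=\hgt b$.

Let $u=\sff_a\phi\,\sfe_b$ with $\phi\in U(\ft)$. Expanding $\sfe_bw$ by means of $T_1=J$ gives
\[
uw=\sum_{a',b'}\phi(\lambda-\mu_{a'})\,J(\lambda)_{a'b'}\;\varepsilon(\sfe_{b'}\sfe_bw)\;\sff_a\sff_{a'}v_\lambda ,
\]
where $-\mu_{a'}$ is the weight of $\sff_{a'}$. This says that $T_u=u*J$.
\end{proof}

\begin{thm}\label{th:semisimple}
If $U(\fs)$ is fast, then so is $U(\fg)$.
\end{thm}

\begin{proof}
Put $\gamma=\ell+\omega\nu$. Boxes in $\Lambda$ are taken with respect to the simple roots. Suppose that the terms of $X$ and $Y$ have heights $\bigO(N)$, and that we want $X*Y$ on a box of side $\bigO(N)$. Formula \eqref{eq:star} uses the values of $X$ and $Y$ on a box of side $\bigO(N)$ only. We interpolate these values by polynomials, multiply in $U(\fs)$, and evaluate. This takes time $\soft(N^\gamma)$.

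Let $u,v\in U(\fg)$ have order at most $N$, and put $H=2hN$. The monomials of $uv$ have heights at most $H$, and its coefficients in $U(\ft)$ have degree at most $2N$. Consider the boxes
\[
\Lambda_0=\lambda_0+\{0,\dots,2N\}^\ell,\qquad\Lambda_1=\lambda_0+\{-H,\dots,2N\}^\ell .
\]
The algorithm has three steps.
\begin{enumerate}
\item[(S1)] Compute the entries of $T_u=u*J$ and $T_v=v*J$ with $\hgt a\leqslant 2H$ and $\hgt b\leqslant2H$, on $\Lambda_1$.
\item[(S2)] For each $\lambda\in\Lambda_1$, compute the columns of $T_{uv}(\lambda)$ with $\hgt b\leqslant H$ by \eqref{eq:inner}.
\item[(S3)] Compute the terms of $T_{uv}*J^{*-1}$ with $\hgt b\leqslant H$, on $\Lambda_0$. Interpolate to obtain $uv$.
\end{enumerate}
Heights add under $*$, so (S1) needs only the terms of $J$ of height at most $2H$. The nonzero entries of $T_u$ and $T_v$ satisfy $|\hgt a-\hgt b|\leqslant hN$, and $S$ preserves heights. Hence (S2) involves only indices of height at most $2H$. Step (S3) involves only terms of $T_{uv}$ and $J^{*-1}$ with $\hgt b\leqslant H$, and thus only shifts $\mu$ of height at most $H$. So it uses $T_{uv}$ on $\Lambda_1$ only. By Lemma~\ref{lem:verma}, the algorithm is correct.

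Steps (S1) and (S3) cost $\soft(N^\gamma)$ by the first paragraph. Step (S2) consists of $\bigO(N^\ell)$ products of matrices of size $\bigO(N^\nu)$, and costs $\bigO(N^\gamma)$.

It remains to compute the rational data $S$, $J$ and $J^{*-1}$, up to height $2H$. Let $E(\sigma)$ be the series from the proof of Theorem~\ref{th:basis}, formed for $\fn^-$. The row $b$ of $S(\lambda)$ is given by the coefficients of $\varepsilon(\sfe_bE(\sigma)v_\lambda)$. For $z\in\fg$ we have $zEv_\lambda=E\cdot(\Ad(E^{-1})z)\,v_\lambda$, and $\Ad(E^{-1})z$ is polynomial in $\sigma$. Its component in $\fn$ kills $v_\lambda$, and its component in $\ft$ acts by a scalar. Its component in $\fn^-$ is a polynomial combination of the $E^{-1}\partial_{\sigma_i}E$, since these are related to the root vectors by a unipotent polynomial matrix.

So appending a root vector to $\sfe_b$ applies to the row a first order differential operator with $\bigO(1)$ terms. Each row costs $\bigO(N^\nu)$. Thus $S(\lambda)$ and $J(\lambda)$ cost $\bigO(N^{\omega\nu})$ for each $\lambda$. Finally, in the required heights,
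\[ J^{*-1}=\prod_{i\geqslant0}\bigl(1+(1-J)^{*2^i}\bigr) \]
takes $\bigO(\log N)$ products $*$. Each of them shrinks the box by $\bigO(N)$, so it suffices to start from a box of side $\bigO(N\log N)$.
\end{proof}

\section{The algorithm in the general case}

\subsection{Splitting off a Weyl algebra}

\begin{lem}\label{lem:split}
Assume Theorem~\ref{th:local} for all operator algebras with fewer than $s$ generators. If some $e_i$ does not commute with $F$, then $U$ is fast.
\end{lem}

\begin{proof}
A $k$-derivation of $F$ is determined by its values on the $x_j$, so we may assume that $[e_1,x_1]\neq0$. After an $F$-linear change of generators, $[e_1,x_1]=1$ and $[e_i,x_1]=0$ for $i>1$.

The commutant of $x_1$ in $U_1$ is $F+Fe_2+\dots+Fe_s$, and it is closed under brackets. It generates an operator algebra $U'$ over $F$, with ground field $k(x_1)$ and $s-1$ generators. In the Poisson matrix of $U$, the row of $x_1$ has a single nonzero entry, in the column of $\xi_1$. Deleting the rows and columns of $x_1$ and $\xi_1$ leaves the Poisson matrix of $U'$. Hence $\kappa(U)=\kappa(U')+1$ and $\gamma(U)=\gamma(U')+\omega$.

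Let $C=\hR+\hR e_2+\dots+\hR e_s$ be the commutant of $t_1$ in $\hU_1$. Then $C/t_1C=\hU'_1$, with the same brackets. Since $[e_1,t_1]=1$, the Jacobi identity shows that $\ad e_1$ preserves $C$. Lemma~\ref{lem:series}(2,3) computes elements $t'_2,\dots,t'_m\in\hR$ and $e'_2,\dots,e'_s\in C$ that commute with $e_1$ and satisfy
\[ t'_j\equiv t_j,\qquad e'_i\equiv e_i\pmod{t_1}. \]
The kernel of $\ad e_1$ on $C$ is the free $\Omega[[t']]$-module with basis $1,e'_2,\dots,e'_s$. It is closed under brackets, and reduction modulo $t_1$ identifies it with $\hU'_1$. So it generates a copy of $\hU'$ that commutes with both $t_1$ and $e_1$.

In the coordinates $(t_1,t')$ and the generators $(e_1,e')$, the algebra $\hU$ is therefore a completion of $W\otimes\hU'$, with $y=t_1$ and $\partial=e_1$. We conclude by Theorem~\ref{th:basis} and Lemma~\ref{lem:weyl}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:local}}
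We use induction on $s$, for all $k$ and $F$ at once. For $s=0$, the claim is (F1). Let $s>0$.

Suppose first that $F=k$. Cases (a) and (b) of Lemma~\ref{lem:cases} are covered by Lemma~\ref{lem:ideals}. In case (c), the solvable algebra $\fs$ has dimension $s$ and a nonzero abelian ideal. So $U(\fs)$ falls under case (a), and Theorem~\ref{th:semisimple} applies.

Now let $F$ be arbitrary. By Lemma~\ref{lem:split}, we may assume that $F$ is central in $U$. Regard $U$ as an operator algebra with ground field $F$. This leaves $\kappa$ unchanged. By the previous paragraph, some algorithm over a field $\Omega$ multiplies elements of $U_N$ in time $\soft(N^{\gamma(U)-m})$.

Complete $x_1,\dots,x_m$ to a transcendence basis of $\Omega$ over $k$. This extends $\tau$ to a ring homomorphism $\Omega\to\Omega[[t]]$. Apply it to the constants of the algorithm, using (F1), and run the algorithm in $\hR/\fm^{N+1}$. The result is a product of size $N$ in $\hU$, and each operation costs $\soft(N^m)$. \qed

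\subsection{Proof of the upper bound in Theorem~\ref{th:main}}
Apply Theorem~\ref{th:local} with $k=\K$, $F=\K(x)$ and $U=F\otimes_{\K[x]}A$. We first specialize the generic point.

The constants of the algorithm generate an $F$-algebra of finite type. By the Nullstellensatz, it maps to a finite extension $F[\theta]/(\Pi)$, with $\Pi$ monic. Choose a nonzero $\Delta\in\K[x]$ such that $\Pi$ and the images of the constants have coefficients in $\K[x,1/\Delta]$. For any $a\in\K^m$ with $\Delta(a)\neq0$, we can then run the algorithm in $\K[\theta]/(\Pi(a,\theta))$. It computes products of size $N$ of Taylor expansions at $a$, using $\soft(N^{\gamma(U)})$ operations in $\K$, uniformly in $a$. For $m=0$, this finishes the proof.

Let $m>0$, and let $c$ bound the degrees of the polynomials in \eqref{eq:rel}. Giving weight $1$ to the $x_j$ and weight $c+1$ to the $e_i$ defines an algebra filtration. So the product of $u,v\in A_{d,r}$ has coefficients of degree at most $D=2d+2(c+1)r=\bigO(d)$.

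Put $g=\lceil D/r\rceil+1=\bigO(d/r)$. Choose a grid $\Gamma_1\times\dots\times\Gamma_m$ of integer points, with $|\Gamma_j|=g$, on which $\Delta$ does not vanish. For instance, take $\Gamma_j=\{g^{c_j}+1,\dots,g^{c_j}+g\}$, with fixed, rapidly increasing exponents $c_j$. Indeed, in a nonzero component of $\Delta$ over $\Q$, the lexicographically leading monomial then dominates the others.

The algorithm is as follows.
\begin{enumerate}
\item Expand the coefficients of $u$ and $v$ to order $2mr$ at each grid point.
\item Perform a product of size $2mr$ at each grid point. By \eqref{eq:precision}, this gives the coefficients of $uv$ to order $mr$.
\item Recover these coefficients by Hermite interpolation, with multiplicity $r$ in each variable. This is possible because $gr>D$.
\end{enumerate}
The first and last steps cost $\soft(d^mr^s)$ by (F1). The second costs $\soft(g^mr^{\gamma(U)})=\soft(d^mr^{s+(\omega-2)\kappa})$. \qed

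\section{The lower bound}

Let $\rho$ be the tensor rank of the product on $A_{d,r}\times A_{d,r}$. Any straight-line program uses at least $\rho/2$ multiplications and divisions \cite[Chapters~7 and~14]{BCS}. We also use Sch\"onhage's inequality: for $q\geqslant2$, the direct sum of $p$ products of $q\times q$ matrices has border rank at least $p\,q^{\omega_0}$ \cite[Theorem~15.11]{BCS}. Put $n=m+s$.

\subsection{Contraction at a point}
Let $\hbar$ be a central indeterminate. Let $\cR\subseteq A[\hbar]$ be the subalgebra generated by $\hbar$, the $x_j$ and the $\hbar e_i$. For a point $\pi=(a,\xi)\in\K^n$ at which $P$ has rank $2\kappa$, put
\[
(y_1,\dots,y_n)=(x_1-a_1,\dots,x_m-a_m,\ \hbar e_1-\xi_1,\dots,\hbar e_s-\xi_s).
\]
The ordered monomials $\hbar^jy^\alpha$ form a basis of $\cR$. Give such a monomial the weight $2j+|\alpha|$. By \eqref{eq:rel},
\[
[y_i,y_j]=\hbar\,P(\pi)_{ij}+(\text{monomials of weight at least }3).
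\]
So reordering a product never lowers weights. The monomials of weight greater than $2N$ therefore span an ideal $I_\pi$.

\begin{lem}\label{lem:contract}
There is a constant $C$, depending only on $n$, such that the product in $\cR/I_\pi$ degenerates to the direct sum of $M^{n-2\kappa+1}$ products of $M^\kappa\times M^\kappa$ matrices, where $M=\lfloor N/C\rfloor$.
\end{lem}

\begin{proof}
Rescale each basis element by a parameter raised to its weight. In the limit, $\cR/I_\pi$ degenerates to the quotient in weights at most $2N$ of the graded algebra $\mathcal H$ with relations $[y_i,y_j]=\hbar P(\pi)_{ij}$. This quotient determines the product of any two elements of $\mathcal H$ of weight at most $N$.

After a linear change of the $y_i$, the algebra $\mathcal H$ is generated by central elements $\hbar,z_1,\dots,z_{n-2\kappa}$ and by $\kappa$ mutually commuting pairs $p_i,q_i$ with $[p_i,q_i]=\hbar$. Choose a grid of $M^{n-2\kappa+1}$ values of $(\hbar,z)$, with $\hbar\neq0$. At each of them, $\mathcal H$ acts on $\K[q_1,\dots,q_\kappa]$, with $p_i=\hbar\,\partial/\partial q_i$.

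In one variable, any endomorphism of the space of polynomials of degree less than $M$ is induced by a differential operator of order less than $M$ and degree less than $2M$. One finds its coefficients in turn, from the images of $1,q,\dots,q^{M-1}$. Take tensor products of such operators, and multiply by Lagrange polynomials in $(\hbar,z)$. We can thus prescribe an arbitrary $M^\kappa\times M^\kappa$ matrix at each grid point, linearly, by an element of weight at most $CM$. The product of two such elements induces the products of these matrices.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{th:main}}
Multiplication by $1$ shows that $\rho\geqslant\dim A_{d,r}$. This settles the cases where $\kappa=0$ or $r$ is bounded. Otherwise put
\[
N=\Bigl\lfloor\frac r{3m+3}\Bigr\rfloor,\qquad g=\Bigl\lfloor\frac d{(m+1)(2N+1)}\Bigr\rfloor .
\]
We may assume that $M=\lfloor N/C\rfloor\geqslant2$. Then $g\geqslant1$ and $g=\Theta(d/r)$. Choose $\xi\in\K^s$ and a grid $\Gamma\subseteq\K^m$ of side $g$ such that $P(a,\xi)$ has rank $2\kappa$ for all $a\in\Gamma$. Consider the algebra homomorphism
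\[
\cR\longrightarrow\prod_{a\in\Gamma}\cR/I_{(a,\xi)} .
\]
By Hermite interpolation, every element on the right is the image of a combination of terms $\hbar^j\phi(x)(\hbar e-\xi)^\beta$, where $2j+|\beta|\leqslant2N$ and $\phi$ has degree less than $g(2N+1)$ in each variable. Such a combination is a polynomial of degree at most $2N$ in $\hbar$, with coefficients in $A_{d,r}$.

By evaluation at $4N+1$ values of $\hbar$, the product of two such polynomials has rank at most $(4N+1)\rho$. The same bound thus holds for the product in the algebra on the right. Lemma~\ref{lem:contract} and Sch\"onhage's inequality give
\[
(4N+1)\,\rho\;\geqslant\;g^m\,M^{\,n-2\kappa+1+\omega_0\kappa}.
\]
Since $N$ and $M$ are $\Theta(r)$, we obtain $\rho\geqslant c\,d^m\,r^{\,s+(\omega_0-2)\kappa}$ for some $c>0$. \qed

\end{document}
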